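\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Existence of hypermaps with prescribed degrees and spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a hypermap, or dessin d'enfant, with prescribed degrees of black vertices, white vertices and faces exists whenever the Riemann--Hurwitz formula predicts a genus larger than an absolute constant times the number of faces. The degrees are otherwise arbitrary. In particular, the Hurwitz existence problem has a positive answer for almost all passports. When all degrees lie between $2$ and $K$, we obtain a genus threshold that depends on $K$ alone. In both situations a passport with odd parts is realized with both values of the spin.

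The proofs combine surgery on one-face maps, Platonic hypermaps, and subgroup separability of surface groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A hypermap of degree $d$ consists of three permutations $\sigma,\alpha,\phi$ of a set of $d$ edges that satisfy $\sigma\alpha\phi=1$ and act transitively. Their cycles are the black vertices, the white vertices and the faces of a bipartite graph on an oriented surface. This surface covers the sphere with three branch points. The three cycle types $(\kappa,\lambda,\mu)$ form the \emph{passport}, and the genus is given by
\begin{equation}\label{eq:RH}
2g-2=d-\ell(\kappa)-\ell(\lambda)-\ell(\mu),
\end{equation}
where $\ell$ counts parts. We call a triple of partitions of $d$ \emph{compatible of genus $g$} if \eqref{eq:RH} gives a nonnegative integer $g$, and \emph{realizable} if it is the passport of a hypermap.

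If all parts are odd, the theta characteristic of the sphere induces one on the covering surface. Its parity is the \emph{sign}, or spin, $w=\pm1$ of the hypermap. Let $H^\pm(\kappa,\lambda,\mu)$ be the numbers of hypermaps of each sign, counted with weight $1/|\mathrm{Aut}|$. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin~\cite{ABDKS} showed that the sums of $H^+-H^-$ over all $\kappa$ and $\lambda$ of given lengths obey topological recursion. Such formulas do not answer a more basic question: which of the numbers $H^\pm$ are nonzero? With the sign ignored and even parts allowed, this is the existence problem of Hurwitz~\cite{Hur}, which has no known general solution.

There are genuine obstructions. For instance, no triangulation of the torus has vertex degrees $5,7,6,\dots,6$, see~\cite{IKRSS}, and a planar hypermap never has sign $-1$. Our first theorem shows that all obstructions disappear when the genus is large compared with the number of faces.

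\begin{theorem}\label{thm:few}
Every compatible passport $(\kappa,\lambda,\mu)$ of genus
\[
g\ge 10^8\,\ell(\mu)
\]
is realizable. If all its parts are odd, it is realized with both signs.
\end{theorem}

The threshold does not involve $d$, and nothing is assumed about $\kappa$ and $\lambda$. By symmetry, $\mu$ may be taken to be the shortest of the three partitions. So for each fixed number of faces, which is the setting of topological recursion, the exceptional passports have bounded genus.

\begin{corollary}\label{cor}
Consider the triples of partitions of $d$ for which the right-hand side of \eqref{eq:RH} is even. Such a triple is realizable if each partition has at most $10^{-9}d$ parts. The proportion of triples that are not realizable is $O(e^{-c\sqrt d})$ for some $c>0$.
\end{corollary}

The second theorem treats the opposite situation, in which all three partitions have many small parts. There the number of faces does not enter the threshold.

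\begin{theorem}\label{thm:bounded}
For every $K$ there is a constant $C(K)$ with the following property. A compatible passport whose parts are at most $K$, and which has $f$ parts equal to $1$, is realizable as soon as
\[
g\ge C(K)\,(f+1).
\]
If all its parts are odd, it is then realized with both signs.
\end{theorem}

For example, on all surfaces of large genus, Euler's formula is the only restriction on the vertex and face degrees of a map, provided that these degrees lie between $2$ and $K$. Loops and multiple edges are allowed here.

It is natural to expect that one absolute bound on $g$ suffices for all passports. We do not prove this, and we have not tried to optimize the constants.

\subsection{Digression on earlier existence results}

Passports with $\ell(\mu)=1$ are always realizable, by the work of Thom~\cite{Tho}, Boccara~\cite{Boc}, and Edmonds, Kulkarni and Stong~\cite{EKS}. The case $\ell(\mu)=2$ was settled by Pakovich~\cite{Pak} in genus zero and by Baroni and Petronio~\cite{BP} in every genus. They obtain complete lists of exceptions, which Theorem~\ref{thm:few} does not provide. For arbitrary partitions, the only genus threshold known to us is $g\ge(d-1)/2$ for $d\ne4$, from~\cite{EKS}. With three branch points it is reached only when each partition has one part.

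Hyperbolic passports with constant parts in each colour were treated by Edmonds, Ewing and Kulkarni~\cite{EEK}. Liebeck and Shalev~\cite{LiS} allowed a bounded number of additional parts equal to $1$. The character bounds of Larsen and Shalev~\cite{LaS} give solutions of $\sigma\alpha\phi=1$ when the three classes have few short cycles. They do not apply, for instance, to classes with a positive proportion of fixed points. For covers branched by $3$-cycles, the occurrence of both signs is due to Fried~\cite{Fri}.

Several of our tools are borrowed. The merging of three vertices inside a face is the operation used by Chapuy~\cite{Cha}. Our joins are variants of the composition of coset diagrams of Higman and Conder~\cite{Con}. The flexibility of covers of a base of positive genus was observed by Husemoller~\cite{Hus}.

\subsection{Plan of the paper}

Section~\ref{sec:surgery} introduces two operations. One turns several faces into a single face with prescribed content, and the other changes the sign. In Section~\ref{sec:few} we arrange the faces in a chain, distribute the vertices along it, and prove Theorem~\ref{thm:few}. In Section~\ref{sec:bounded} we decompose a passport with bounded parts into standard blocks and a small remainder, which proves Theorem~\ref{thm:bounded}. Appendix~\ref{app} extends the existence statement of Theorem~\ref{thm:few} to any number of branch points.

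\section{Surgery on hypermaps}\label{sec:surgery}

\subsection{Merging vertices}

Permutations are composed from right to left. In intermediate steps we allow disconnected hypermaps. A vertex is \emph{incident} to a face if the two cycles have a common edge. A \emph{leaf} is a vertex of degree $1$.

Let $x_1,\dots,x_r$ be edges at distinct black vertices, and let $\gamma$ permute them cyclically. Replacing $(\sigma,\phi)$ by $(\gamma\sigma,\phi\gamma^{-1})$ merges these vertices into one. For white vertices we replace $(\alpha,\phi)$ by $(\alpha\gamma,\gamma^{-1}\phi)$.

\begin{lemma}\label{lem:merge}
\textup{(a)} If $r=2$ and the two edges lie in distinct faces, these faces are merged, and the others are unchanged.

\textup{(b)} If $r=3$, the edges lie in one face, and $\gamma^{-1}$ is their cyclic order in it, then every face keeps its set of edges.
\end{lemma}

\begin{proof}
Part (a) describes multiplication by a transposition. In (b), the first return map of the new $\phi$ to $\{x_1,x_2,x_3\}$ is $\gamma^{-2}$, which is a $3$-cycle.
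\end{proof}

To \emph{split} a part means to replace it by three positive integers with the same sum. Parts, and the results of repeated splitting, are called \emph{pieces}. By (b), a splitting can be undone in a hypermap whenever its three pieces are incident to a common face. All incidences survive this operation.

The \emph{excess} of a piece of size $D$ is $D-2$, and the excess of a list of pieces is the sum over the list. A splitting lowers the excess by $4$.

We use the following classical fact.

\begin{theorem}[{\cite{Boc}, \cite[Proposition 5.2]{EKS}}]\label{thm:one}
If $\kappa$ and $\lambda$ are partitions of $k$ and $k-\ell(\kappa)-\ell(\lambda)$ is odd and at least $-1$, then $(\kappa,\lambda,(k))$ is realizable.
\end{theorem}

\subsection{Filling a face}

\begin{lemma}\label{lem:fill}
Let $H_1,\dots,H_r$, $r\ge0$, be distinct faces of a possibly disconnected hypermap. Let $T$ be a set of $N$ vertices, each incident to some $H_j$. Assume that $T$ contains distinct \emph{roots} $v_1,\dots,v_r$, with $v_j$ incident to $H_j$. Prescribe an \emph{increment} $p_v\ge1$ for each $v\in T$, and the colours and degrees of $n$ \emph{new vertices}. Suppose that in each colour the increments and the new degrees add up to $k$, and that
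\begin{equation}\label{eq:fill}
k-n\equiv r-1\pmod 2,\qquad k-n>6N.
\end{equation}
Then one can add $k$ edges and the new vertices so that every $v\in T$ gains $p_v$ edges, and the added edges form a single face together with those of $H_1,\dots,H_r$. The other faces are unchanged.
\end{lemma}

\begin{proof}
We make a list $L$ of pieces. Every new vertex gives one piece. A root $v$ gives one \emph{root piece} of size $p_v$. Any other $v\in T$ with $p_v\ge2$ gives two pieces, of sizes $p_v-1$ and $1$. The remaining vertices of $T$ are called \emph{pending}. The excess of $L$ is at least $2(k-n)-4N$.

We treat the pending vertices one at a time. Each step lowers the excess of $L$ by at most $4$, so the excess stays above $4N$. Throughout, the total size of the pieces plus the number of pending vertices is the same in both colours. Let $v$ be pending, say black.

Suppose that $L$ has a white piece of size $D\ge3$. Split it into $D-2,1,1$. If it was a root piece, the first of the three takes over this role. Remove one of the other two from $L$ and attach it to $v$ as a leaf.

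Suppose instead that all white pieces have size at most $2$. One of them is not a root piece, since otherwise the white total would be at most $2N$, and the black total and the excess would be at most $3N$. If this piece has size $1$, remove it and attach it to $v$. If it has size $2$, use the positivity of the excess to find a black piece of size at least $3$, and split that piece as above. Remove the white piece and one of the two black leaves, and attach them to $v$ as a path of length two.

In all cases the attachment is made by Lemma~\ref{lem:merge}(a), at an edge of $v$ that lies in some $H_j$.

At the end both colours of $L$ have the same total $k'$. Each step removed as many pieces as it added edges, and each splitting added two pieces. Hence $k'-|L|\equiv k-n-r\equiv1\pmod2$. Also, $2(k'-|L|)$ is the excess, so it is positive. Theorem~\ref{thm:one} gives a one-face hypermap whose vertices are the pieces of $L$.

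Merge the root pieces with the roots, one after another, by Lemma~\ref{lem:merge}(a). This unites its face with $H_1,\dots,H_r$. All pieces and all vertices of $T$ are now incident to one face. By Lemma~\ref{lem:merge}(b) we can undo the splittings in reverse order, and then merge each remaining vertex of $T$ with its two pieces.
\end{proof}

\subsection{Changing the sign}

Consider the Clifford algebra with generators $e_x$ indexed by the edges, $e_x^2=1$. A permutation $\sigma$ of odd order has a unique lift $\hat\sigma$ of odd order to the spin group, and $\hat\sigma e_x\hat\sigma^{-1}=e_{\sigma x}$. For a hypermap with odd passport, Serre~\cite{Ser} proved that
\begin{equation}\label{eq:serre}
w=(-1)^{\sum(D^2-1)/8}\;\hat\sigma\hat\alpha\hat\phi,
\end{equation}
where the sum runs over all parts $D$ of the passport.

\begin{lemma}\label{lem:sign}
In a connected hypermap, let the black vertices $B,B'$ and the white vertices $W,W'$ be incident to a face $F$. Coincidences $B=B'$ and $W=W'$ are allowed. Modify the passport by adding $4$ to the degree of $F$, and $2$ to the degree of each of $B,B',W,W'$. If the modified passport is odd, it is realized with both signs.
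\end{lemma}

\begin{proof}
Merge $W$, inside $F$, with the white centre of a star with two edges. Name these edges so that $\alpha u=v$. Both are black leaves, so $\phi v=u$. Merge the two leaves with $B$ by Lemma~\ref{lem:merge}(b). There $\gamma^{-1}v=u$, so afterwards $\sigma u=\alpha u=v$. Do the same with $B'$ and $W'$, using original edges at these vertices. We obtain a hypermap with the required passport and four added edges satisfying
\[
\sigma u=\alpha u=v,\qquad \sigma u'=\alpha u'=v'.
\]

Put $\tau=(u\,u')$ and $\tau'=(v\,v')$, and define $\sigma_2=\tau'\sigma\tau'$ and $\alpha_2=\tau\alpha\tau$. The elements $t=(e_u-e_{u'})/\sqrt2$ and $t'=(e_v-e_{v'})/\sqrt2$ anticommute and have square $1$. They satisfy $\hat\sigma t=t'\hat\sigma$ and $\hat\alpha t=t'\hat\alpha$. Therefore
\[
\hat\sigma_2\hat\alpha_2=(t'\hat\sigma t')(t\hat\alpha t)=\hat\sigma\,(tt')^2\,\hat\alpha=-\hat\sigma\hat\alpha .
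\]
In particular $\sigma_2\alpha_2\phi=1$. The new triple is transitive, because deleting the four added edges from its vertices gives back the original connected graph. It has the same passport and, by \eqref{eq:serre}, the opposite sign.
\end{proof}

\section{Hypermaps with few faces}\label{sec:few}

In this section we write $\ell=\ell(\mu)$ and assume only that $g\ge2\cdot10^7\ell$.

\subsection{Streams}

A \emph{stream} is a finite sequence of pieces of size at least $2$, which we read edge by edge. Its position is \emph{bad} if exactly one edge of the current piece is unread. We give the last edge of every piece excess $-1$, and all other edges excess $+1$. A piece of size $D$ then has excess $D-2$, as before. Any run of consecutive edges of a stream has excess at least $-1$.

\begin{lemma}\label{lem:parity}
Read two streams simultaneously, one edge of each per unit of time. Assume that all pieces of the first have size at least $3$. Call a moment $t$ good if neither position is bad, and let $e(t)$ be $t$ minus the number of pieces completed in the two streams. Among any ten consecutive moments there are two good ones at which $e$ has different parities.
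\end{lemma}

\begin{proof}
Bad moments are at least $3$ apart in the first stream and at least $2$ apart in the second. Hence a moment that is bad for both lies between two good moments, and any run of bad moments has length at most $3$.

A piece is completed exactly in the step that follows a bad moment of its stream. So from one good moment to the next, $e$ increases by $1$, unless they are separated by a doubly bad moment. This exception cannot occur twice in a row, since the first stream would have bad moments $2$ apart. Thus we reach a good moment within $3$ steps, and a good moment of the other parity within $2+4$ further steps.
\end{proof}

A \emph{supply} consists of a stream, possibly partly read, and a stock of leaves. Each leaf is one edge of excess $-1$.

\begin{lemma}\label{lem:balance}
Take two supplies with the same number $M$ of unread edges. Assume that their total unread excess is nonnegative, or that they contain no leaves. For any $t\le M$ one can read $t$ edges of each so that the excess $E$ of the edges read is at least $-4$, and is at most $1$ unless all leaves have been used.
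\end{lemma}

\begin{proof}
Read one edge of each supply at a time. While the excess read so far is nonnegative, each supply gives a leaf if it has one. While it is negative, each gives an edge of its stream if it has one.

If a leaf remains at the end, then no step that started at $E\ge0$ has increased $E$. Any other step adds at most $2$, so $E\le1$.

Suppose that no leaf is taken while $E<0$. The excess enters the negative range at a value of at least $-2$, and can then lose at most $1$ in each stream. So $E\ge-4$. In the remaining case some supply has come to consist of leaves only. The edges unread at the end then have total excess at most $0$, and the hypothesis gives $E\ge0$.
\end{proof}

\subsection{The chain of faces}

Put $B=3000$. Call a part of $\mu$ \emph{large} if it is at least $2B$, and \emph{small} otherwise. Let the large faces be $F_1,\dots,F_m$, of degrees $f_1,\dots,f_m$. We assign every small face to a large one, its \emph{host}, giving $F_i$ at most $\lfloor(f_i-2B)/(2B^2)\rfloor$ of them. This is possible because $d>2g$, so the number of places is at least $(d-2B\ell)/(2B^2)-\ell\ge\ell$.

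Let $s_i$ be the total degree of the faces hosted by $F_i$, and set
\[
b_i=B(s_i+1),\qquad a_i=f_i+s_i-b_i,\qquad Q_i=\sum_{t>i}b_t,\qquad A_i=\sum_{t>i}a_t .
\]
Then $a_i\ge B$, $A_0+Q_0=d$, and $Q_0\le2B^2\ell$.

A \emph{polygon of degree $j$} is a cycle with $j$ black and $j$ white vertices on the sphere. It has two faces of degree $j$, called its inner and outer sides. We will use one polygon for every small face. Its inner side is that face, and its outer side will become part of the host. We will also use polygons $P_1,\dots,P_{m-1}$. The inner side of $P_i$ will become part of $F_i$, and its outer side part of $F_{i+1}$.

Every piece will be either a new vertex of some $F_i$, in the sense of Lemma~\ref{lem:fill}, or a vertex of a polygon. In the second case it has one edge on each side, and possibly an inner and an outer increment. In this way each edge of each piece is \emph{allotted} to a face. A face of degree $f$ must receive exactly $f$ edges of each colour.

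\subsection{Reserves and pads}

By \eqref{eq:RH}, the total excess of $\kappa$ and $\lambda$ is $4g-4+2\ell$. Exchanging the colours if necessary, we assume that $\kappa$ has excess at least $2g-1$. Then the black parts of size at least $3$ have total size at least $Q_0$. So do the white parts of size at least $2$, since $d-\ell(\lambda)\ge2g$.

In each colour we form a stream, the \emph{reserve}, by taking such parts until their total reaches $Q_0$. Let $D$ be the last part taken, let $t_0$ be the amount missing before it, and put $t=\max(t_0,3)$. If $D\le t+2$, we keep this part whole. Otherwise we split it into $t,1,D-t-1$. We put the first piece at the head of the reserve and make the leaf a new vertex of $F_1$.

All remaining pieces of the colour form its \emph{main supply}. The piece $D-t-1$, if present, goes to the head of its stream. Each main supply has between $A_0-4$ and $A_0$ edges. Their total excess is at least $4g-2Q_0-18\ge30m$.

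Vertices of polygons are taken from streams by the following rule. Suppose that $p\ge0$ edges of the current piece have been read and $D\ge2$ are unread.
\begin{itemize}
\item If $D\le6$, the piece itself becomes a \emph{pad}, with inner increment $p$ and outer increment $D-2$.
\item If $D\ge7$, we split it into $p+3,\,1,\,D-4$. The first piece becomes a pad, with inner increment $p$ and outer increment $1$. The leaf becomes a new vertex of the face on the outer side. The third piece stays at the head of the stream.
\end{itemize}
Taking a pad removes at most $6$ unread edges. A pad taken from an unread piece of size at least $3$ has a positive outer increment. All pieces of the black reserve keep size at least $3$.

\subsection{The allotment}

We proceed in stages $i=1,\dots,m$. An edge read during stage $i$ is allotted to $F_i$, and a piece read completely becomes a new vertex of $F_i$. The following conditions hold at the beginning of stage $i$.
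\begin{enumerate}
\item[(a)] The faces $F_1,\dots,F_{i-1}$ and the faces they host are full, and $F_i$ has received at most $78$ edges of each colour.
\item[(b)] Each main supply has between $A_{i-1}-7$ and $A_{i-1}$ edges, and all streams begin with unread pieces.
\item[(c)] The main supplies contain no leaves, or their total excess is at least $30(m-i+1)$.
\end{enumerate}
By (a) and (b), each reserve has at least $Q_{i-1}-78$ edges.

\smallskip
\emph{Step 1.} For each face of degree $j$ hosted by $F_i$, take $j$ pads from each reserve and form its polygon. This uses at most $6s_i$ edges of each reserve. If $i=m$, read everything that is left and stop. Then $F_m$ is full, because all other faces are. Otherwise continue.

\smallskip
\emph{Step 2.} Read at most seven edges of each main supply, so that exactly $A_{i-1}-7$ remain. By (c), Lemma~\ref{lem:balance} applies. Use it to read on until $A_i$ edges remain in each. If a main stream is now in a bad position, read one more of its edges.

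\smallskip
\emph{Step 3.} The degree $j$ of $P_i$ will lie in $\{4,\dots,13\}$. Given $j$, read the reserves until $F_i$ lacks exactly $j+1$ black edges and $j$ white edges. The unallotted edges then number $A_i+Q_i+j+1$ in black and $A_i+Q_i+j$ in white. So each reserve retains between $Q_i$ and $Q_i+15$ edges, and the number $u$ of edges read from it in this step satisfies
\begin{equation}\label{eq:u}
u\ge b_i-6s_i-93 .
\end{equation}
The same bound holds for $i=m$.

Let $r_i$ be the number of polygons bordering $F_i$, let $k_i$ be $f_i$ minus the sum of their degrees, and let $n_i$ be the number of new vertices of $F_i$. Lowering $j$ by one raises $k_i$ by one and advances both reserves by one edge. By Lemma~\ref{lem:parity} we can choose $j$ so that neither reserve is in a bad position and
\begin{equation}\label{eq:par}
k_i-n_i\equiv r_i-1\pmod2 .
\end{equation}

\smallskip
\emph{Step 4.} Form $P_i$ from $j$ pads of each colour. Take one from the main stream if that stream is nonempty, and the others from the reserve. At least three black pads come from the reserve, and the second and third of them have positive outer increments. Move one unit of the outer increment of the second one to its inner side. Now $F_i$ is full.

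\smallskip
Conditions (a) and (b) hold for the next stage, since each of at most $13$ pads of a colour removes at most $6$ edges. If leaves remain in the main supplies, these supplies have lost at most $14+1+12<30$ of their excess. So (c) holds as well.

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
We apply Lemma~\ref{lem:fill} successively for $i=1,\dots,m$, starting from the disjoint union of all polygons. Its faces $H_j$ are the sides of polygons that belong to $F_i$, and $T$ is the set of pads with a positive increment on those sides. Every such side has a root, by Steps 1 and 4. We check \eqref{eq:fill}.

For $i<m$ the parity condition is \eqref{eq:par}. A polygon has as many edges as vertices, and splitting preserves the parity of the number of pieces. Therefore
\[
\sum_i(k_i-n_i)\equiv d-\ell(\kappa)-\ell(\lambda)\equiv\ell\equiv\sum_i(r_i-1)\pmod 2,
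\]
and the condition holds for $i=m$ too.

The number $2(k_i-n_i)$ is the total excess of the new vertices of $F_i$ plus the sum of the increments allotted to $F_i$. The reading of the black reserve contributes at least $u/3$, and that of the white reserve at least $0$. The reading of the main supplies contributes at least $-14-4-2$; for $i=m$ we use (c) instead. The leaves produced by splitting contribute at least $-2s_i-26$. All other contributions are positive. With \eqref{eq:u} and $N\le2s_i+52$, we get
\begin{equation}\label{eq:slack}
2(k_i-n_i)\ge \tfrac13u-2s_i-46>12N+8 .
\end{equation}

So the lemma applies. It produces a hypermap with face degrees $\mu$ whose vertices are our pieces. This hypermap is connected, since the polygons $P_i$ link consecutive large faces.

We undo the splittings in reverse order. Consider a splitting made to obtain a pad, and let $F_i$ be the face on the outer side. The pad and the leaf are incident to $F_i$. The third piece was left at the head of a stream. By the end of stage $i$ it has been read completely or has given a pad of a polygon bordering $F_i$, because Step~4 takes a pad from every nonempty stream. So it is incident to $F_i$ too, once the later splittings are undone. In the same way, the pieces of the two initial splittings are incident to $F_1$. Lemma~\ref{lem:merge}(b) now gives the passport $(\kappa,\lambda,\mu)$.

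Suppose that the passport is odd. Then all pieces of both reserves have size at least $3$. More than $2000$ edges of each reserve are read at stage $1$. Hence, in each colour, the new degrees and increments of $F_1$ include two entries of size at least $3$ or one of size at least $5$. Lower two such entries by $2$, or one by $4$. This lowers $k_1$ by $4$, which \eqref{eq:slack} allows. The construction gives a hypermap to which Lemma~\ref{lem:sign} applies with $F=F_1$, and the modified passport is $(\kappa,\lambda,\mu)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If each partition has at most $10^{-9}d$ parts, then $g\ge d/3\ge10^8\ell(\mu)$. Let $p$ be the partition function. Deleting the first column of the Young diagram shows that at most $d\,p(\lfloor(1-10^{-9})d\rfloor)$ partitions of $d$ have more than $10^{-9}d$ parts. By the Hardy--Ramanujan formula, this is a proportion $O(e^{-c\sqrt d})$ of all partitions. The parity condition is satisfied by asymptotically half of all triples.
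\end{proof}

\section{Hypermaps with bounded degrees}\label{sec:bounded}

A hypermap has \emph{type} $(a,b,c)$ if all its black vertices, white vertices and faces have degrees $a$, $b$ and $c$, respectively. The type is \emph{spherical}, \emph{Euclidean} or \emph{hyperbolic} according as $1/a+1/b+1/c$ is greater than, equal to or less than $1$. Every Euclidean or hyperbolic type has a hypermap of positive genus, given by a torsion-free subgroup of finite index in the triangle group. Realizability is invariant under permutations of the three partitions.

\subsection{Tori of mixed type}

\begin{proposition}\label{prop:tori}
Let $a,b,c\ge2$. If $(a,b,c)$ is spherical and $(a,b,c')$ is hyperbolic, there is a hypermap of genus $1$ with black degrees $a$, white degrees $b$, and all face degrees in $\{c,c'\}$.
\end{proposition}

\begin{proof}
The \emph{sides} of an edge $x$ are the faces containing $x$ and $\alpha^{-1}x$, in this order. Two faces are adjacent if they are the sides of some edge. Suppose that two edges $x,y$ have four distinct sides. To \emph{join} them is to conjugate $\alpha$ by $(x\,y)$. This multiplies $\phi$ by $(x\,y)(\alpha^{-1}x\ \,\alpha^{-1}y)$. So it keeps all vertex degrees, merges the two first sides, and merges the two second sides. The merged faces are again adjacent.

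We may assume $a\le b$. The possible triples $(a,b,c)$ are then $(2,b,2)$ with $b\ge3$, $(2,3,3)$, and
\begin{equation}\label{eq:list}
(2,3,4),\ (2,3,5),\ (2,4,3),\ (2,5,3),\ (3,3,2),\ (3,4,2),\ (3,5,2).
\end{equation}

\emph{The triples \eqref{eq:list}.} The faces of the Platonic hypermap of such a type correspond, respectively, to the faces of the cube, dodecahedron, octahedron and icosahedron, and to the edges of the tetrahedron, cube and dodecahedron. In each case the rotation of order $c$ about a face also fixes the opposite face, which is not adjacent to the first.

Divide by this rotation, and take the cyclic cover of degree $k=c'-c$ branched at the two fixed faces. We get a planar hypermap with two nonadjacent faces $N,S$ of degree $k$. All its other faces have degree $c$, and its vertices have degrees $a$ and $b$.

Choose edges $x$ and $y$ with sides $(N,F)$ and $(F',S)$, where $F\ne F'$. For $k\ge2$ this inequality can be arranged by applying a deck transformation to $x$. The value $k=1$ occurs only for $(2,5,3)$, $(3,4,2)$ and $(3,5,2)$. There it holds automatically, since no face of the Platonic hypermap is adjacent to two opposite faces.

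Now join $x$ and $y$. Two edges with four distinct sides do not disconnect a planar graph, so the result is connected. It has two faces fewer, so it is a torus. The two merged faces have degree $k+c=c'$.

\emph{The remaining triples.} Here $a=2$, so we are dealing with ordinary maps with vertices of degree $b$. Joining an edge to an edge of the spherical hypermap of type $(2,b,c)$ preserves the genus. It raises the degrees of two adjacent faces by $c$ and adds faces of degree $c$. This operation can be repeated. It therefore suffices to find a periodic $b$-valent map of the plane in which the faces of degree other than $c$ are grouped, periodically, into adjacent pairs of equal degree. This degree must be at most $c'$ and congruent to $c'$ modulo $c$. We then divide by a sufficiently sparse lattice of periods.

For $(2,3,3)$ we have $c'\ge7$. Colour the hexagons of the honeycomb with three colours. The translations that preserve colours have six orbits of vertices, and every hexagon has one vertex in each orbit. Replacing the vertices of one, two or three orbits by triangles gives faces of degree $7$, $8$ or $9$. We pair these faces along a lattice direction.

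For $(2,b,2)$ we may raise vertex degrees by adding parallel copies of edges that are not used for the pairing. There are four cases.
\begin{itemize}
\item Let $b\ge6$ and $c'$ be odd, or let $b\ge4$ and $c'$ be even. Take the triangular or the square lattice, respectively. Pair the faces across horizontal edges, and add copies of a perfect matching without horizontal edges.
\item Let $b\in\{4,5\}$ and $c'$ be odd, so that $c'\ge5$. Take the prismatic pentagonal tiling, whose tiles look like houses. Its vertices of degree $4$ lie on the floor lines, and those of degree $3$ on the roof lines. Pair the houses across walls, and add copies of perfect matchings of the floor and roof lines.
\item Let $b=3$ and $c'\ge8$ be even. Take the honeycomb.
\item Let $b=3$ and $c'\ge7$ be odd. Divide the honeycomb by twice its lattice of periods. This torus has four hexagons, any two of which share two edges. Flipping one edge gives two adjacent pentagons and two adjacent heptagons.\qedhere
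\end{itemize}
\end{proof}

\subsection{Connecting hypermaps}

\begin{lemma}\label{lem:connect}
Let $(a,b,c)$ be hyperbolic. Let $X_1,\dots,X_r$ be hypermaps of positive genus whose degrees of the three kinds are at most $a$, $b$ and $c$, respectively. There exist
\begin{itemize}
\item nonseparating simple closed curves $\gamma_i\subset X_i$ and integers $k_i\ge1$;
\item a hypermap $S$ of type $(a,b,c)$ with disjoint simple closed curves $\delta_i\subset S$
\end{itemize}
with the following property. All these curves avoid the fibres over the branch points, and the projection of $\delta_i$ to the sphere is that of $\gamma_i$ traversed $k_i$ times.
\end{lemma}

\begin{proof}
Regard the sphere as the orbifold $\mathbb H^2/\Delta$, where $\Delta$ is the triangle group of type $(a,b,c)$. The induced metric on $X_i$ has cone angles at most $2\pi$. Let $\gamma_i$ be a shortest closed curve that is nonzero in $H_1(X_i;\mathbb Z/2)$. It is simple and nonseparating. It avoids the points of angle less than $2\pi$, since a curve through such a point can be shortened. So it is a closed geodesic, and a neighbourhood of it is the quotient of a neighbourhood of the axis of a hyperbolic element $w_i\in\Delta$ by $\langle w_i\rangle$.

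After conjugating the $w_i$, we may assume that their axes, including endpoints, are disjoint. Let $\Gamma\subset\Delta$ be torsion-free of finite index. Suitable high powers $w_i^{k_i}$ lie in $\Gamma$ and generate a Schottky group $G$. Their axes give disjoint simple closed geodesics in $\mathbb H^2/G$.

Scott's theorem~\cite{Sco} states that, for a finitely generated subgroup $G$ of a surface group $\Gamma$, any compact subset of $\mathbb H^2/G$ embeds in some finite cover of $\mathbb H^2/\Gamma$ intermediate between the two. We take this cover for $S$. Finally, we push each $\gamma_i$ slightly off the points over the branch points that it meets, and push $\delta_i$ correspondingly.
\end{proof}

We use the lemma as follows. Let $Y_i\to X_i$ be connected covers in which $\gamma_i$ has a nonseparating lift of degree $k_i$. Cut $Y_i$ along this lift, cut $S$ along $\delta_i$, and reglue crosswise. The result is a \emph{connected} hypermap whose passport is the union of the passports of $S$ and all the $Y_i$.

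Unramified covers $Y_i$ of this kind exist in every degree $k_iN$, $N\ge1$. To obtain one, map $H_1(X_i)$ onto $\mathbb Z/k_i\times\mathbb Z/N$, sending $\gamma_i$ to $(1,0)$ and a curve that meets it once to $(0,1)$.

\subsection{Absorbing arbitrary parts}

The \emph{branching} of a partition of $N$ is $N$ minus its length. Let $(a,b,c)$ be hyperbolic. By~\cite[Theorems 1.9 and 1.15]{LiS}, for every sufficiently large $D\equiv1\pmod{2abc}$ there is a hypermap $Z$ of degree $D$ with passport
\begin{equation}\label{eq:Z}
\bigl((a,\dots,a,1),\ (b,\dots,b,1),\ (c,\dots,c,1)\bigr).
\end{equation}
Its genus tends to infinity with $D$, and we take it to be at least $4$.

\begin{lemma}\label{lem:absorb}
Let $\gamma\subset Z$ be a nonseparating simple closed curve that avoids the fibres over the branch points, and let $N\ge\max(k,4)$. Take any three partitions of $N$ with even total branching. There is a connected cover $Y\to Z$ of degree $N$ in which $\gamma$ has a nonseparating lift of degree $k$, and whose passport consists of these three partitions together with $N$ copies of each part $a$, $b$, $c$ of \eqref{eq:Z}.
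\end{lemma}

\begin{proof}
Remove from $Z$ the three points that correspond to the parts $1$. The fundamental group has standard generators with the relation $\prod_j[U_j,V_j]\,x_1x_2x_3=1$, and we may assume that $U_1$ represents $\gamma$. Send $x_1,x_2,x_3$ to permutations of the given types. Send $U_1$ to a $k$-cycle and $U_2$ to an $N$-cycle. Every even permutation is a commutator in $S_N$, by~\cite{Ore}, so we can choose the images of $U_3$ and $V_3$ to satisfy the relation. Send all other generators to $1$.

The cover is connected because of $U_2$. The lift of $\gamma$ of degree $k$ meets a closed lift of $V_1$ exactly once, so it does not separate.
\end{proof}

\subsection{Assembling the blocks}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
All implied constants depend only on $K$. We record a triple of lists of parts by its vector of multiplicities. If the three lists have the same total size, let $\chi$ be the number of parts minus this size.

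\emph{Decomposition.} In each colour, gather equal parts of size at least $2$ into bundles of total size $K!$. Keep the same number of bundles in all three colours, as many as possible. The resulting vector $v$ omits parts of total size $O(f+1)$. Hence $-\chi(v)\ge g$ when $C(K)$ is large.

Consider the cone of nonnegative vectors with parts in $[2,K]$, three equal totals, and $\chi\le0$. It is cut out of an orthant by two equations and one inequality. An extreme ray therefore involves either three kinds of parts, or four kinds with $\chi=0$. In the first case it is a Euclidean or hyperbolic type. In the second case it is, up to a permutation of colours, as in Proposition~\ref{prop:tori}. A torus given by that proposition lies on the ray, because it has $\chi=0$.

So we can fix, for every extreme ray, a hypermap $X_\rho$ of positive genus whose vector $v_\rho$ spans it. Write
\[
v=\sum_\rho t_\rho v_\rho,\qquad t_\rho\ge0 .
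\]
Since $-\chi(v)\ge g$, some ray of a hyperbolic type $(a,b,c)$ has $t_\rho$ at least a fixed positive multiple of $g$. Call it the \emph{main} ray. Fix two hypermaps $Z_1,Z_2$ as in \eqref{eq:Z}, of coprime degrees $D_1,D_2$.

\emph{The connector.} Call a ray \emph{active} if $t_\rho\ge M$, for a constant $M$ chosen below. The main ray is active when $C(K)$ is large. Let $a^*,b^*,c^*$ be the largest parts of the three colours that occur in active rays. This triple is hyperbolic.

Apply Lemma~\ref{lem:connect}, with the triple $(a^*,b^*,c^*)$, to $Z_1$, $Z_2$ and the $X_\rho$ of the active rays other than the main one. It gives a hypermap $S$, curves and exponents. There are only finitely many possibilities for the set of active rays and the main ray. So we can fix $M$ in advance, larger than $\deg S+k_\rho$ in all cases.

For each active ray other than the main one, let $N_\rho$ be the largest multiple of $k_\rho$ not exceeding $t_\rho-\deg S$. Let $Y_\rho$ be an unramified cover of $X_\rho$ of degree $N_\rho$, as described after Lemma~\ref{lem:connect}.

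\emph{The remainder.} Remove from the given passport the parts of $S$ and of all $Y_\rho$. This is possible because at least $\deg S$ copies of every active $v_\rho$ were left over, and each of $a^*,b^*,c^*$ occurs in one of them.

What remains is a triple of partitions of some $d'$, with even total branching, and $d'$ is at least a fixed positive multiple of $g$. Its parts different from $a$, $b$, $c$ in the respective colours have total size $O(f+1)$.

Since $D_1$ is coprime to $2abcD_2$, we can write $d'=N_1D_1+N_2D_2$, where $N_2=O(1)$ is a multiple of $2abc$ large enough for Lemma~\ref{lem:absorb}. Apply that lemma to $Z_2$ with the partitions of $N_2$ into parts $a$, $b$, $c$, respectively. Remove the parts of the resulting cover, and also $N_1$ copies of each part $a$, $b$, $c$ of $Z_1$. For large $C(K)$ there are enough such parts, because $N_1$ exceeds the total size of the other parts.

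We are left with three partitions of $N_1$ with even total branching. Apply Lemma~\ref{lem:absorb} to $Z_1$ with these partitions. Regluing all the covers crosswise with $S$ gives a connected hypermap with the required passport.

\emph{The sign.} Suppose that the passport is odd. Then all hypermaps used above are odd. In the cover of $Z_1$, the generators $U_4,V_4$ were sent to $1$. We may instead send them to the commuting permutations $(12)(34)$ and $(13)(24)$, and the passport does not change.

Let $T\subset Z_1$ be the one-holed torus that carries $U_4$ and $V_4$. The two final surfaces agree outside the preimage of $T$. Over $T$, four disjoint copies of $T$ have been replaced by one four-holed torus, and in both cases the spin structure is pulled back from $T$.

The sign is the spin cobordism invariant of the surface~\cite{Ati}. It is multiplicative, and it is unchanged by cutting along and capping off circles on which the spin structure bounds. The boundary of $T$ and its lifts are such circles. Four copies of a spin torus contribute $+1$. The capped four-holed torus covers the capped $T$ by multiplication by $2$. Under this map every theta characteristic pulls back to the trivial one, which contributes $-1$. The two hypermaps therefore have opposite signs.
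\end{proof}

The parts equal to $1$ enter the threshold only because Proposition~\ref{prop:tori} assumes $c\ge2$. That proposition for $c=1$ would remove $f$ from Theorem~\ref{thm:bounded}, by the same proof.

\appendix
\section{More than three branch points}\label{app}

Write $v(\lambda)=d-\ell(\lambda)$ for the branching of a partition of $d$. We use two results of~\cite{EKS}.
\begin{enumerate}
\item[(i)] If $d\ne4$, any collection of partitions of $d$ whose total branching is even and at least $3(d-1)$ is realized by a connected cover of the sphere (Theorem~5.4 there).
\item[(ii)] Any two conjugacy classes $\lambda,\lambda'$ contain elements whose product has branching $v(\lambda)+v(\lambda')$ if this sum is at most $d-1$, and branching at least $d-2$ otherwise (Section~4 there).
\end{enumerate}

\begin{theorem}
Let $\lambda^1,\dots,\lambda^k$ be partitions of $d\ne4$ with $\sum_jv(\lambda^j)=2d+2g-2$, where $g$ is an integer and $g\ge10^8\,\ell(\lambda^1)$. Then there is a connected cover of the sphere, of genus $g$, with these ramification profiles.
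\end{theorem}

\begin{proof}
Put $\ell=\ell(\lambda^1)$. By (i) we may assume $2g<d-1$. The partitions $\lambda^2,\dots,\lambda^k$ have total branching $V=d+2g-2+\ell$.

We divide them into two groups, each of total branching at least $g$. If some partition has branching at least $g$, it forms the first group by itself, and the rest have total branching at least $V-(d-1)\ge2g$. Otherwise the first group is a minimal collection with total branching at least $g$. That total is less than $2g$, so the rest have total branching greater than $d-1$.

By (ii), each group has a product whose branching equals the total of the group or is at least $d-2$. Let $\kappa$ and $\lambda$ be the cycle types of these two products. Then $v(\kappa)+v(\lambda)$ has the parity of $V$ and is at least $\min(V,\,d-2+g)$. Hence $(\kappa,\lambda,\lambda^1)$ is compatible, of genus at least $(g-\ell)/2\ge2\cdot10^7\ell$. By Section~\ref{sec:few} it is realizable. Factoring $\sigma$ and $\alpha$ according to the two groups gives a transitive tuple with product $1$ and the required cycle types.
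\end{proof}

\end{document}
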